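\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{The Area of Polynomial Preimages by Induction on the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Area}{\textup{Area}}
\newcommand{\ca}{\textup{cap}}

\begin{document}
\maketitle

\begin{abstract}
Crane proved that if $p$ is a monic complex polynomial of degree $n$ and $K \subset \C$ is measurable, then
\[ \frac{\Area(p^{-1}(K))}{\pi} \,\le\, \left(\frac{\Area(K)}{\pi}\right)^{1/n}. \]
We give a short proof, including the case of equality, that uses only the change of variables formula and Tonelli's theorem. The inequality for $p$ is deduced from the same inequality for $p'/n$. No potential theory or isoperimetric inequality is needed, and P\'olya's bound for the area of a lemniscate is obtained as a special case.
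\end{abstract}

\section{Introduction and Statement of Results}

For a monic polynomial $p$ of degree $n \ge 1$, consider the filled lemniscate $\{z \in \C : |p(z)| \le r^n\}$. When $p(z) = z^n$ this is a disc of radius $r$. In 1928 P\'olya \cite{Pol} showed that no other choice of $p$ gives a larger area.

\begin{theorem}[P\'olya's inequality]\label{T: disc}
If $p$ is monic of degree $n$ and $r>0$, then
\[ \Area\left(\{z \in \C : |p(z)| \le r^n\}\right) \le \pi r^2, \]
with equality if and only if $p(z) = (z-b)^n$ for some $b \in \C$.
\end{theorem}

A filled lemniscate is the preimage of a disc. Crane \cite{Cra} extended the bound to preimages of arbitrary measurable sets, and our purpose is to give an elementary proof of his theorem.

\begin{theorem}[Crane]\label{T: main}
If $p$ is monic of degree $n$ and $K \subset \C$ is measurable, then
\[ \Area(p^{-1}(K)) \le \pi \left(\frac{\Area(K)}{\pi}\right)^{1/n}. \]
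When $n \ge 2$ and $0 < \Area(K) < \infty$, equality holds if and only if $p(z) = (z-b)^n + c$ for some $b,c \in \C$ and $K$ is, up to a null set, a disc centred at $c$.
\end{theorem}

The restrictions in the last sentence exclude only trivial cases: equality always holds if $n=1$ or $K$ is null, and the bound is vacuous if $K$ has infinite area. For $n \ge 2$, the condition on $p$ says exactly that $c$ is its only critical value, which is how Crane phrases it. (If $p-c$ has $k$ distinct zeros, they account for $n-k$ of the $n-1$ zeros of $p'$, so they account for all of them just when $k=1$.)

The same argument proves Crane's stronger theorem on images.

\begin{theorem}[Crane]\label{T: multiplicity}
If $p$ is monic of degree $n$ and $E \subset \C$ is measurable, then the area of $p(E)$ counted with multiplicity satisfies
\[ \int_E |p'|^2 \, dA \;\ge\; n\pi \left(\frac{\Area(E)}{\pi}\right)^n. \]
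When $n \ge 2$ and $0 < \Area(E) < \infty$, equality holds if and only if $p(z) = (z-b)^n + c$ for some $b,c \in \C$ and $E$ is, up to a null set, a disc centred at $b$.
\end{theorem}

The proof in \cite{Cra} has two substantial inputs: theorem \ref{T: disc}, applied to $(p'/n)^2$, and Carleman's isoperimetric inequality for condensers \cite{Car}, which is proved by symmetrization. We remove both. Carleman's inequality is unnecessary if one bounds the area of every sublevel set of $|p'|$, rather than just one of them. Moreover these sets are preimages of discs under $p'/n$, a monic polynomial of degree $n-1$, so the bound we need is a case of theorem \ref{T: main} in lower degree. The whole proof is therefore an induction:
\[ \text{theorem \ref{T: main} for } n-1 \;\Longrightarrow\; \text{theorem \ref{T: multiplicity} for } n \;\Longrightarrow\; \text{theorem \ref{T: main} for } n. \]
It starts from the fact that translations preserve area.

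Section \ref{S: Formulas} recalls the two integration formulas that we use. Section \ref{S: Proof} carries out the induction, which proves theorems \ref{T: disc}, \ref{T: main} and \ref{T: multiplicity} together.

The second implication above is Crane's, as is the idea of estimating $\int_E |p'|^2\,dA$ by integrating the areas of sets cut out by the level curves of $|p'|$. Our contribution is the observation that these steps close up into an induction with no loss in the constant. I am not aware of an earlier proof of this kind, even for theorem \ref{T: disc}. That theorem is usually derived from the inequality $\Area(K) \le \pi\,\ca(K)^2$ for logarithmic capacity \cite[theorem 5.3.5]{Ran}, or from Gronwall's area formula \cite{Lub}. Induction on the order of a derivative is familiar from the proof of van der Corput's lemma \cite[chapter VIII]{Ste}, and Eremenko \cite{Ere} has compared the lemniscates of $p$ and $p'/n$, using capacity, to estimate $|p'|$. In the direction opposite to theorem \ref{T: multiplicity}, Ransford \cite{Ran2} recently proved that $\inf_p \int_K |p'|^2\,dA \le n\pi\,\ca(K)^{2n}$ for compact $K$, where $p$ ranges over monic polynomials of degree $n$. For lower bounds on the area of lemniscates see \cite{KLR}, and for a recent application of theorem \ref{T: main} see \cite{GR}.

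\section{Two integration formulas}\label{S: Formulas}

Write $m = \Area/\pi$, so that a disc of radius $r$ has measure $r^2$. If $E$ is measurable and $f \ge 0$ is a measurable function, then Tonelli's theorem gives
\begin{equation}\label{E: layers}
\int_E f \, dm \;=\; \int_0^\infty m\left(\{z \in E : f(z) > t\}\right) dt.
\end{equation}
The second formula is the standard change of variables.

\begin{lemma}\label{L: change}
If $p$ is a polynomial of degree $n \ge 1$ and $K$ is measurable, then $p^{-1}(K)$ is measurable and
\begin{equation}\label{E: change}
\int_{p^{-1}(K)} |p'|^2 \, dm \;=\; n \, m(K).
\end{equation}
\end{lemma}

\begin{proof}
Away from the finitely many zeros of $p'$, the map $p$ is a local diffeomorphism with Jacobian $|p'|^2$. Partition $\{p' \neq 0\}$ into countably many Borel sets $U_j$, each contained in an open set on which $p$ is a diffeomorphism. Then $U_j \cap p^{-1}(K)$ is measurable, and the integral of $|p'|^2$ over it is $m(p(U_j) \cap K)$. Now sum over $j$, noting that every point other than the finitely many critical values lies in exactly $n$ of the sets $p(U_j)$.
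\end{proof}

The same partition shows that $\int_E |p'|^2\,dA$ is the area of $p(E)$ counted with multiplicity, as asserted in theorem \ref{T: multiplicity}.

\section{Proof of theorems 1, 2 and 3}\label{S: Proof}

In terms of $m$, the inequalities of theorems \ref{T: main} and \ref{T: multiplicity} read
\[ m(p^{-1}(K))^n \le m(K) \qquad\text{and}\qquad \int_E |p'|^2\,dm \ge n\, m(E)^n. \]
For $n=1$ the map $p$ is a translation, and both are identities. Let $n \ge 2$, and assume that theorem \ref{T: main} holds in degree $n-1$.

\subsection*{The inequalities}

The polynomial $q = p'/n$ is monic of degree $n-1$. For $s>0$ the set
\[ L_s = \{z \in \C : |q(z)|^2 \le s^{n-1}\} \]
is the preimage under $q$ of a disc centred at $0$ of measure $s^{n-1}$. So $m(L_s) \le s$ by the inductive hypothesis. If $E$ is measurable and $a = m(E)$, it follows that
\begin{equation}\label{E: outside}
m(E \setminus L_s) \ge a-s.
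\end{equation}
Apply \eqref{E: layers} to $f = |q|^2$ and substitute $t = s^{n-1}$. This gives
\begin{equation}\label{E: key}
\begin{split}
\int_E |p'|^2\,dm \;&=\; n^2 \int_0^\infty m(E \setminus L_s)\,(n-1)s^{n-2}\,ds \\
&\ge\; n^2 \int_0^a (a-s)\,(n-1)s^{n-2}\,ds \;=\; n a^n,
\end{split}
\end{equation}
where every term is infinite if $a=\infty$. This is the inequality of theorem \ref{T: multiplicity}. Taking $E = p^{-1}(K)$ and using \eqref{E: change}, we get $n\,m(K) \ge n\,m(p^{-1}(K))^n$, which is the inequality of theorem \ref{T: main}.

\subsection*{The case of equality}

Suppose that $0<a<\infty$ and that equality holds in \eqref{E: key}. Then \eqref{E: outside} is an equality for almost every $s \in (0,a)$. For such $s$ we have $m(E \setminus L_a) \le m(E \setminus L_s) = a-s$, and letting $s \to a$ gives $m(E \setminus L_a) = 0$. Since $m(L_a) \le a = m(E)$, we conclude that $E = L_a$ up to a null set, and that $m(L_a) = a$.

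Thus $q$ attains equality in theorem \ref{T: main} for a disc centred at $0$. Hence $q(z) = (z-b)^{n-1}$ for some $b$: this is automatic if $n=2$, and is part of the inductive hypothesis if $n \ge 3$. Therefore $p(z) = (z-b)^n + c$, and $L_a$ is a disc centred at $b$. This is the condition in theorem \ref{T: multiplicity}.

Next suppose that equality holds in theorem \ref{T: main}, with $0 < m(K) < \infty$. Then $E = p^{-1}(K)$ has $a = m(K)^{1/n}$ and gives equality in \eqref{E: key}. So $p(z) = (z-b)^n+c$, and $p^{-1}(K)$ agrees up to a null set with $L_a = p^{-1}(D)$, where $D$ is the closed disc of measure $a^n$ centred at $c$. Applying \eqref{E: change} to the symmetric difference of $K$ and $D$ shows that this difference is null.

Conversely, if $p(z) = (z-b)^n+c$, then the disc of measure $a$ centred at $b$ is the preimage of the disc of measure $a^n$ centred at $c$. By \eqref{E: change}, these discs give equality in both theorems, and so do sets that differ from them by null sets.

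This completes the induction and proves theorems \ref{T: main} and \ref{T: multiplicity}. Theorem \ref{T: disc} is the case $K = \{w \in \C : |w| \le r^n\}$ of theorem \ref{T: main}. \qed

\end{document}
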